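\documentclass[aps,a4paper,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\mean}[1]{\langle#1\rangle}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ent}{{\cal H}}
\newcommand{\Cost}{{\cal C}}
\newcommand{\pl}{{\rm pl}}
\newcommand{\Prob}{{\rm Prob}}

\begin{document}

\title{Power-law forgetting with interacting binary synapses:\\
a sum rule and the optimal memory lifetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how slowly a network of $N$ binary synapses can forget a stream of random patterns, when the synapses have no internal states but may interact arbitrarily. The signal-to-noise ratio $S(t)$ of a pattern of age $t$ is shown to obey the sum rule $\sum_t H_tS(t)^2\le2N\ln2$, where $H_t$ are the harmonic numbers. A lifetime proportional to $N$ is therefore impossible. The longest lifetime is asymptotically $\kappa N/\log_2N$, with $\kappa\approx0.6116$, if each connection consists of one synapse, and $2N/\log_2N$ for arbitrary efficacies. We also find, up to absolute constants, the number of synapses needed for any decreasing forgetting curve. For a power law $t^{-a}$, the optimal lifetime scales as $N/\log N$, $N/\log^2N$ or $N^{1/(2a)}$, according to whether $a$ is below, at or above $1/2$. An exactly solvable local rule of cooperation and competition, with no rate to be tuned, forgets patterns as $1/\sqrt t$. Its lifetime is within a factor of about three of the best possible for that law.
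\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Human forgetting is often well described by a power law~\cite{wixted}. Simple synaptic models behave differently. A network with bounded synapses makes room for new patterns by overwriting old ones~\cite{nadal,parisi}, and with $N$ independent binary synapses a memory survives for at most of order $\sqrt N$ later patterns~\cite{amitfusi}.

The usual remedy is to give each synapse internal states~\cite{cascade,metaplastic,elliott}. Lahiri and Ganguli~\cite{lahiri} have bounded what can be gained in this way by independent synapses. Benna and Fusi~\cite{benna} obtained a $1/\sqrt t$ decay and a lifetime of order $n/\log n$ from $n$ synapses, each containing of order $\log n$ variables. In terms of the total number $N$ of bits, this is at most of order $N/\log^2N$. If one gives up the strength of recent memories, a balanced random walk between hard bounds~\cite{fusiabbott}, written in binary, reaches the order $N/\log N$.

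Luck and Mehta~\cite{lm} proposed that interactions between synapses could take the place of internal states (see~\cite{mehta} for a review, and~\cite{roxin} for memory transfer between synaptic populations). In their mean-field model of cooperating and competing binary synapses, the mean strength relaxes as $1/t$ on a critical manifold and as $1/\sqrt t$ at a tricritical point. These laws require tuning, and they concern a single collective variable. As recalled below, a random pattern still fades exponentially. Their proposal thus raises two questions: which forgetting laws can interacting binary synapses produce for {\it individual patterns}, and for how long?

Some general constraints are known. Memory summed over all ages is bounded in linear networks~\cite{ganguli}. Wang, Brunswic and Sengupta~\cite{wang} recently proved that the squared excess recall of any finite memory, summed over ages, is at most half the logarithm of its number of states. They also built a memory with a $1/\sqrt t$ recall and two bits per time scale, in a setting where the query specifies which past item is wanted. Bounds of this kind allow a lifetime proportional to $N$. In the theory of data streams, Braverman, Garg and Woodruff~\cite{bgw} showed that finding the majority of $T$ random bits with high probability takes of order $\log T$ bits of memory, and extended this to many simultaneous streams (see also~\cite{multipass}). We borrow their measure of information, and their idea of collecting a contribution from every time scale. That measure was combined with a martingale variance argument in~\cite{bbs}. The theorems of~\cite{bgw,multipass} do not cover our problem, where the correlation between a synapse and the sum of its inputs tends to zero, and they do not give sharp constants.

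Here we answer both questions for the class of {\it all} Markovian plasticity rules. To our knowledge, neither the optimal lifetime in this class nor its order of magnitude was known. Section~\ref{model} defines the model and states the results. Section~\ref{sumrule} derives the sum rule and the upper bounds on lifetimes. Section~\ref{chain} solves a local rule with power-law forgetting. Section~\ref{curves} characterises the attainable forgetting curves, and Section~\ref{optimal} constructs networks that reach the sharp constants. Section~\ref{disc} contains a discussion.

\section{The model}
\label{model}

\subsection{Geometry}

The state of the network is a configuration $\s\in\{-1,+1\}^N$ of weak and strong synapses. Nothing else is carried over from one time step to the next. The configuration determines the efficacies $w=W(\s)\in\mathbb{R}^n$ of $n$ connections between neurons. The number $n$ and the function $W$ are arbitrary. For instance, a connection may consist of several synaptic contacts whose strengths add up.

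We call a network {\it plain} if $n=N$ and $w=\s$. Each connection is then one binary synapse, and all synapses count equally. This is the geometry of~\cite{lm}, and the standard benchmark of~\cite{amitfusi}.

\subsection{Synaptic dynamics}

At each integer time the network receives a pattern $\xi(t)\in\{-1,+1\}^n$, whose entries request the potentiation or the depression of each connection. The entries are independent and unbiased, and independent of the past. The new configuration $\s(t)$ is drawn from a fixed probability law which depends on $\s(t-1)$ and $\xi(t)$. This law is arbitrary, so that any form of cooperation or competition is allowed, at any range. The process is taken in a stationary state. Averages are denoted by $\mean{\cdot}$, conditional averages by $\mean{\cdot\,|\,\cdot}$, and averages restricted to an event by $\mean{\cdot\,;\cdot}$.

\subsection{Forgetting curves and lifetimes}

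The signal left by a pattern is its mean overlap with the efficacies. The noise is the root-mean-square overlap with a pattern that was never presented, which is $\mean{|w|^2}^{1/2}>0$. The forgetting curve is their ratio, as in~\cite{lahiri}:
\begin{equation}
S(t)=\frac{\mean{\xi(1)\cdot w(t)}}{\mean{|w|^2}^{1/2}},\qquad t=1,2,\dots
\end{equation}

Slow relaxation of the mean strength $J$ does not imply slow decay of overlaps. In the mean-field equations of~\cite{lm}, all synapses flip with the same two rates, $\Omega_{\rm eff}(J)$ and $\omega_{\rm eff}(J)$. Consider the two halves of the network that a random pattern has potentiated and depressed. The difference between their mean strengths decays at the rate $\Omega_{\rm eff}+\omega_{\rm eff}$. This is the local relaxation rate found in~\cite{lm}, and it stays positive at the tricritical point.

For $a\ge0$, let $T_a(N)$ be the largest $T$ for which some network of at most $N$ synapses obeys
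\begin{equation}
S(t)\ge(T/t)^a\qquad(1\le t\le T).
\label{target}
\end{equation}
Let $T_a^\pl(N)\le T_a(N)$ be the same quantity for plain networks. The case $a=0$ is the usual memory lifetime. We shall prove that, for fixed $a$ and $N\to\infty$,
\begin{align}
&T_a(N)=\bigl(2(1-2a)+o(1)\bigr)\frac{N}{\log_2N}&&(0\le a<\tfrac12),
\label{res1}\\
&0.95\,\frac{N}{(\log_2N)^2}\le T_a(N)\le2.89\,\frac{N}{(\log_2N)^2}&&(a=\tfrac12),
\label{res2}\\
&T_a(N)\asymp N^{1/(2a)}&&(a>\tfrac12),
\label{res3}
\end{align}
where $\asymp$ means equality up to bounded factors. Plain networks obey $T_a^\pl\asymp T_a$ for every $a$, and
\begin{equation}
T_0^\pl(N)=\bigl(\kappa+o(1)\bigr)\frac{N}{\log_2N},\qquad
\kappa=\frac{2}{\ln2}\,\max_{0\le m\le1}m^2\phi(m)\approx0.6116.
\label{res4}
\end{equation}
Here $\phi(m)$ is the entropy of a binary variable with mean $m$,
\begin{equation}
\phi(m)=-\frac{1+m}{2}\ln\frac{1+m}{2}-\frac{1-m}{2}\ln\frac{1-m}{2}
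=\ln2-\sum_{k\ge1}\frac{m^{2k}}{2k(2k-1)},
\label{phi}
\end{equation}
and the maximum is reached at $m_*\approx0.755$.

\section{A sum rule for forgetting}
\label{sumrule}

\subsection{Entropy and predictability}

In this section we normalise the efficacies so that $\mean{|w|^2}=1$. We write $\Ent$ for Shannon entropy and $I$ for mutual information, with natural logarithms. Define
\begin{equation}
K(\tau)=\Ent\bigl(\s(\tau)\,|\,\s(0)\bigr),\qquad
V(t)=\Bigl\langle\,\bigl|\mean{w(t)\,|\,\s(0)}\bigr|^2\Bigr\rangle.
\end{equation}
The first function measures how much of the configuration is renewed in a time $\tau$. The second measures how much of the efficacy vector can be predicted a time $t$ ahead. By the Markov property and stationarity, $K$ is non-decreasing and $V$ is non-increasing, with $K(0)=0$ and $V(0)=1$. The increments $\Delta(\tau)=K(\tau)-K(\tau-1)\ge0$ obey
\begin{equation}
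\sum_{\tau\ge1}\Delta(\tau)\le\Ent(\s)\le N\ln2.
\label{budget}
\end{equation}

All our upper bounds follow from the inequality
\begin{equation}
S(t)^2\le2\Delta(\tau)\,\bigl(V(t-\tau)-V(t)\bigr)\qquad(1\le\tau\le t).
\label{key}
\end{equation}
To prove it, fix $t$ and set $f_u=\mean{w(t)\,|\,\s(u)}$ for $0\le u\le t$. This is also the average of $w(t)$ given all configurations and patterns up to time $u$. It is therefore a martingale, and
\begin{equation}
\mean{|f_\tau-f_0|^2}=V(t-\tau)-V(t).
\label{mart}
\end{equation}
The pattern $\xi(1)$ belongs to the history at time $\tau$, and is independent of $\s(0)$. Hence $S(t)=\mean{\xi(1)\cdot(f_\tau-f_0)}$. Since $f_\tau-f_0$ depends only on $\s(0)$ and $\s(\tau)$, we have
\begin{equation}
S(t)=\mean{\mu\cdot(f_\tau-f_0)},\qquad\mu=\mean{\xi(1)\,|\,\s(0),\s(\tau)}.
\label{proj}
\end{equation}
Subadditivity of entropy and the series~(\ref{phi}) give
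\begin{equation}
I\bigl(\xi(1);\s(0),\s(\tau)\bigr)\ge\sum_{i=1}^n\mean{\ln2-\phi(\mu_i)}\ge\tfrac12\mean{|\mu|^2}.
\end{equation}
As $\xi(1)$ is independent of $\s(0)$, the left-hand side equals $I(\xi(1);\s(\tau)\,|\,\s(0))$, which is the quantity used in~\cite{bgw}. Further conditioning on $\s(1)$ can only lower an entropy, so that
\begin{equation}
I\bigl(\xi(1);\s(\tau)\,|\,\s(0)\bigr)
=K(\tau)-\Ent\bigl(\s(\tau)\,|\,\s(0),\xi(1)\bigr)
\le K(\tau)-\Ent\bigl(\s(\tau)\,|\,\s(1)\bigr)=\Delta(\tau).
\end{equation}
Thus $\mean{|\mu|^2}\le2\Delta(\tau)$. Applying the Cauchy--Schwarz inequality to~(\ref{proj}) and using~(\ref{mart}) proves~(\ref{key}).

\subsection{The sum rule}

Fix an integer $u\ge0$ and sum~(\ref{key}) over $t\ge\tau+u$. The right-hand side telescopes, leaving at most $\tau$ positive terms, none of which exceeds $V(u)$:
\begin{equation}
\frac1\tau\sum_{t\ge\tau+u}S(t)^2\le2\Delta(\tau)V(u).
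\label{tail}
\end{equation}
Setting $u=0$ and summing over $\tau$, we obtain the sum rule
\begin{equation}
\sum_{t\ge1}H_t\,S(t)^2\le2\,\Ent(\s)\le2N\ln2,\qquad H_t=1+\frac12+\dots+\frac1t.
\label{rule}
\end{equation}
A signal which is to be present at age $t$ uses up entropy on every shorter time scale. This is the origin of the weight $H_t\approx\ln t$.

For the curve~(\ref{target}) with $a<\frac12$, the left-hand side of~(\ref{rule}) is at least $(1+o(1))\,T\ln T/(1-2a)$. This proves the upper bound in~(\ref{res1}).

\subsection{The marginal exponent}

For $a=\frac12$, a better bound is obtained by letting $\tau$ depend on $t$. Fix an integer $\lambda\ge2$ and take $\tau_t=\lceil t/\lambda\rceil$. Equations~(\ref{target}) and~(\ref{key}) give
\begin{equation}
\frac{\sqrt T}{t}\le\bigl(2\Delta(\tau_t)\bigr)^{1/2}\left(\frac{V(t-\tau_t)-V(t)}{t}\right)^{1/2}.
\end{equation}
We sum over $\lambda^2<t\le T$ and use the Cauchy--Schwarz inequality. In the first factor, each value of $\tau_t$ occurs at most $\lambda$ times. In the second, the decrement $V(u-1)-V(u)$ occurs only for $u\le t<u\lambda/(\lambda-1)$, which forces $u>\lambda^2/2$. Its total coefficient is thus at most $1/(\lambda-1)+2/\lambda^2$. It follows that
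\begin{equation}
T\,(H_T-H_{\lambda^2})^2\le2N\ln2\left(\frac{\lambda}{\lambda-1}+\frac2\lambda\right).
\end{equation}
Letting $N$ and then $\lambda$ go to infinity gives the upper bound in~(\ref{res2}), since $2/\ln2<2.89$.

\subsection{Plain networks}
\label{plainbound}

In a plain network, the same synapses must be predictable, in order to carry old signals, and unpredictable, in order to take in new ones. Suppose that $S(t)\ge1$ for $t\le T$, and set $u=\lfloor T/\ln T\rfloor$. Summing~(\ref{tail}) over $\tau\le u$ gives
\begin{equation}
(T-2u)H_u\le2K(u)V(u).
\label{plain1}
\end{equation}
Let $m_i=\mean{\s_i(u)\,|\,\s(0)}$ and $m^2=N^{-1}\sum_i\mean{m_i^2}$, so that $V(u)=m^2$. The series~(\ref{phi}) shows that $\phi$ is a concave function of $m^2$. Hence
\begin{equation}
K(u)\le\sum_i\mean{\phi(m_i)}\le N\phi(m).
\end{equation}
The left-hand side of~(\ref{plain1}) is $(1+o(1))\,T\ln T$, and the right-hand side is at most $2Nm^2\phi(m)\le\kappa N\ln2$. This proves the upper bound in~(\ref{res4}).

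\section{Cooperation and competition along a chain}
\label{chain}

\subsection{Threshold counters}
\label{counter}

Our constructions rest on a counter with an integer threshold $M\ge1$. It holds an integer $z$ with $|z|<M$, to which it adds independent unbiased inputs $\eta(t)=\pm1$. When the sum reaches $\pm M$, the counter emits a {\it token} $y=\pm1$ of the same sign and returns to zero. This is the synaptic filter of Elliott and Lagogiannis~\cite{elliott}. We derive the few properties that we need.

The runs between emissions are independent. By symmetry, the sign of a token is unbiased and independent of the duration $D$ of its run. This gambler's-ruin time has mean $M^2$ and variance $\frac23M^2(M^2-1)$. The stationary law of the counter is $\pi(z)=(M-|z|)/M^2$.

For $0<|z|<M$ we have $\mean{\eta(1);z(1)=z}=\frac12(\pi(z-1)-\pi(z+1))={\rm sgn}(z)/M^2$. Once the counter has been at zero, its mean vanishes at all later times. Therefore
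\begin{equation}
\mean{\eta(1)z(t)}=\frac{2}{M^2}\sum_{z,z'=1}^{M-1}G_{t-1}(z,z')\,z'
=\frac1M\sum_{z,z'=1}^{M-1}G_{t-1}(z,z')\equiv Q_M(t),
\label{qdef}
\end{equation}
where $G$ is the propagator of the simple random walk killed at $0$ and $M$. The second equality uses the reflection $z\to M-z$.

Thus $Q_M(t)$ is the probability that a walk of $t-1$ steps, with a uniform starting point modulo $M$, avoids all multiples of $M$. In particular $Q_M(t)$ is non-increasing in $t$, $Q_1=0$, and $Q_{2M}\ge Q_M$. Moreover, $M(1-Q_M(t))$ is at most the mean number of sites visited by the walk. By the reflection principle the mean of its maximum is at most $\sqrt{t-1}$, so that
\begin{equation}
1-Q_M(t)\le\frac{1+2\sqrt{t-1}}{M}\le\frac{3\sqrt t}{M}.
\label{qlow}
\end{equation}
For $M\ge2$, expanding $G$ in sine modes gives
\begin{equation}
Q_M(t)=\frac{2}{M^2}\sum_{k\ {\rm odd},\ 0<k<M}\cot^2\frac{\pi k}{2M}\,\cos^{t-1}\frac{\pi k}{M}
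\le{\rm e}^{-\pi^2(t-1)/(2M^2)}.
\label{qexact}
\end{equation}
The bound holds because the coefficients of the cosines sum to $Q_M(1)\le1$.

Let $y$ be the token which ends the run containing $\eta(1)$, and $\theta$ its emission time. The walk stopped at $\theta$ is a martingale, and its correlation with $\eta(1)$ stays equal to $1$. This reads $M\mean{\eta(1)y;\theta\le t}+Q_M(t)=1$. Hence
\begin{equation}
\mean{\eta(1)\,y;\theta=t}=\frac1M\,\Prob(U=t),
\label{token}
\end{equation}
where $U\ge1$ is an auxiliary random time defined by $\Prob(U>t)=Q_M(t)$.

\subsection{The pair rule}
\label{pair}

Consider a chain of $L$ pairs of synapses, labelled $l=0,\dots,L-1$. Let $x_l\in\{-1,0,1\}$ be the mean strength of pair $l$. At each time step a request $\eta=\pm1$ enters at pair $0$. Every pair treats an incoming request in the same way:

\begin{itemize}
\item {\it Storage.} If $x_l=0$, both synapses take the sign $\eta$, and the request stops.
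\item {\it Competition.} If $x_l=-\eta$, one of the two synapses flips, so that $x_l=0$, and the request stops.
\item {\it Cooperation.} If $x_l=\eta$, one of the two synapses flips, so that $x_l=0$, and the request passes at once to pair $l+1$.
\end{itemize}
A request which leaves the last pair is discarded.

The sum $\sum_{j<l}2^jx_j$ increases by $\eta$ at each step, unless $x_0=\dots=x_{l-1}=\eta$. In that case it would reach $\pm2^l$, and it is reset to zero instead. This sum is therefore a counter with threshold $2^l$. Subtracting two instances of~(\ref{qdef}), we get
\begin{equation}
\mean{\eta(1)x_l(t)}=2^{-l}p_l(t),\qquad p_l(t)=Q_{2^{l+1}}(t)-Q_{2^l}(t)\ge0.
\label{response}
\end{equation}

In the stationary state the $x_l$ are independent, and equal to $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. To check this, consider a configuration $x$ whose first non-zero entry is $x_q$, with $q=L$ if there is none. Under the product law, the probability flows into $x$, divided by the weight of $x$, are the following.

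\begin{itemize}
\item For each $j<q$, competition at pair $j$ contributes $2^{-j-1}$. The previous configuration is $(\eta,\dots,\eta,-\eta,x_{j+1},\dots)$, and both signs of $\eta$ are equally likely.
\item If $q<L$, storage at pair $q$ contributes $2^{-q}$. Here $\eta=x_q$, and the previous configuration is $(x_q,\dots,x_q,0,x_{q+1},\dots)$.
\item If $q=L$, a discarded request contributes $2^{-L}$. The previous configuration is $(\eta,\dots,\eta)$, and both signs are equally likely.
\end{itemize}
These numbers add up to $1$, which proves stationarity. They are also the transition probabilities of the time-reversed chain.

This list has a consequence which will be used in Section~\ref{curves}:
\begin{equation}
\mean{\eta(1)\,|\,x(t)=x}=\sum_lA_lx_l,\qquad A_l\ge0,
\label{cone}
\end{equation}
where the $A_l$ depend only on $t$ and on $|x_0|,\dots,|x_{L-1}|$. For $t=1$ the left-hand side is $2^{-q}x_q$, or zero if $q=L$. Each further step averages this function over the previous configuration. The terms proportional to an unbiased $\eta$ cancel, and all the others keep the stated form. This proves~(\ref{cone}) by induction.

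Now take weights $c_l\ge0$ with $\sum c_l^2\le1$. Given the $|x_l|$, the signs of the non-zero $x_l$ are independent and unbiased, so that
\begin{equation}
\Bigl\langle\eta(1)\sin\sum_lc_lx_l(t)\Bigr\rangle
=\sum_l\Bigl\langle A_l|x_l|\sin c_l\prod_{j\ne l}\cos(c_j|x_j|)\Bigr\rangle
\ge\frac{5}{12}\sum_lc_l\,2^{-l}p_l(t).
\label{sine}
\end{equation}
We have used $\sin c_l\ge\frac56c_l$, the lower bound $1-\frac12\sum c_j^2\ge\frac12$ on the product, and $\mean{A_l|x_l|}=\mean{\eta(1)x_l(t)}$.

\subsection{Power-law forgetting}
\label{power}

Let each of $n$ connections consist of such a chain, driven by its own entry of the pattern. Its efficacy is the unweighted sum of its $2L$ synapses, $w_i=2\sum_lx_l$. We have $N=2Ln$ and $\mean{|w|^2}=N$. Equation~(\ref{response}) gives the exact forgetting curve
\begin{equation}
S(t)=\frac{\sqrt N}{L}\left(\sum_{l=1}^L2^{-l}Q_{2^l}(t)+2^{-L}Q_{2^L}(t)\right).
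\label{sexact}
\end{equation}

As $M\to\infty$ with $v=t/M^2$ in a compact subset of $(0,\infty)$, the sum~(\ref{qexact}) converges uniformly to
\begin{equation}
\Phi(v)=\frac{8}{\pi^2}\sum_{k\ {\rm odd}}\frac{{\rm e}^{-\pi^2k^2v/2}}{k^2},
\end{equation}
because its terms are dominated by $8/(\pi k)^2$. In~(\ref{sexact}), the terms with $4^l\gg t$ are controlled by $Q\le1$, and those with $4^l\ll t$ by the bound in~(\ref{qexact}). When $t$ and $4^L/t$ both go to infinity, we therefore have
\begin{equation}
S(t)=\frac{\Psi(t)+o(1)}{L}\sqrt{\frac Nt},\qquad
\Psi(t)=\sum_{l=-\infty}^{\infty}\sqrt{t/4^l}\;\Phi(t/4^l).
\label{sqrtlaw}
\end{equation}

The amplitude $\Psi$ is periodic in $\ln t$, with period $\ln4$. Its Fourier coefficients are $\widehat\Phi(\frac12+2\pi{\rm i}j/\ln4)/\ln4$, for integer $j$, where
\begin{equation}
\widehat\Phi(p)=\int_0^\infty v^{p-1}\Phi(v)\,{\rm d}v
=\frac{8}{\pi^2}\left(\frac{2}{\pi^2}\right)^p\Gamma(p)\sum_{k\ {\rm odd}}k^{-2-2p}.
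\end{equation}
Its mean value is thus
\begin{equation}
\overline\Psi=\frac{7\sqrt2\,\zeta(3)}{\pi^{5/2}\ln4}\approx0.4907.
\end{equation}
Since $|\Gamma(\frac12+{\rm i}y)|^2=\pi/\cosh\pi y$, the relative size of the oscillations is at most $2\sum_{j\ge1}[\cosh(2\pi^2j/\ln4)]^{-1/2}<0.0023$. In particular $\Psi>0.4895$.

With $L=\lceil\log_4N\rceil$, the law~(\ref{sqrtlaw}) holds until $S$ has fallen to unity. For large $N$, this takes longer than $0.958\,N/(\log_2N)^2$. The exponent found in~\cite{lm} for the mean strength at a tricritical point is here obeyed by the trace of every stored pattern.

\section{Dependence on the shape of the forgetting curve}
\label{curves}

\subsection{The cost of a curve}

Let $S_*(t)$, $1\le t\le T$, be any non-increasing target with $S_*(T)\ge1$. Set $\Lambda=\lfloor\log_4T\rfloor$ and $s_l=4^lS_*(4^l)^2$. We define the cost of the target as
\begin{equation}
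\Cost=\min\left\{\sum_{l=0}^\Lambda k_l\ :\ k_0\ge k_1\ge\dots\ge k_\Lambda>0,\quad\sum_{l=0}^\Lambda\frac{s_l}{k_l}\le1\right\}.
\label{cost}
\end{equation}
One may think of $k_l$ as the number of inputs that are followed up to the time scale $4^l$. The cost is the required number of synapses, up to absolute constants:

\begin{itemize}
\item[(i)] Any network with $S(t)\ge S_*(t)$ for $t\le T$ has $N\ge\Cost/12$.
\item[(ii)] For every $N\ge2\times10^6\,\Cost$, there is a plain network of $N$ synapses with $S(t)\ge S_*(t)$ for $t\le T$, and $S(t)\ge0$ for all $t$.
\end{itemize}
We have not tried to optimise these two constants.

\subsection{The cost is necessary}

Let $g_l$ be the minimum of $2\tau\Delta(\tau)$ over $1\le\tau\le\max(1,4^l/2)$. This sequence is non-increasing. For $l<\Lambda$, we sum~(\ref{key}) over $4^l<t\le4^{l+1}$, using the minimising $\tau$. The sum telescopes and gives
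\begin{equation}
\tfrac34s_{l+1}\le g_l\left(V(\lfloor4^{l-1}\rfloor)-V(4^{l+1})\right).
\end{equation}
The brackets on the right add up to at most $2$. We also have $s_0\le g_0$, by~(\ref{key}) with $t=1$. As $1+\frac83<4$, the choice $k_0=4g_0$, $k_l=4g_{l-1}$ is allowed in~(\ref{cost}).

For $l\ge1$, each of the $4^{l-1}$ integers $\tau$ with $4^{l-1}<\tau\le4^l/2$ has $\Delta(\tau)\ge g_l/4^l$. These ranges are disjoint, so that $\sum_{l\ge1}g_l\le4\sum_{\tau\ge2}\Delta(\tau)$. Together with $g_0=2\Delta(1)$ and~(\ref{budget}), this gives $\Cost\le16N\ln2<12N$, which is~(i).

\subsection{The cost is sufficient}

Take optimal $k_l$ in~(\ref{cost}), and note that $k_l\ge s_l\ge1$. For $0\le l\le\Lambda+3$, set
\begin{equation}
l'=\max(l-3,0),\qquad n_l=\lceil k_{l'}\rceil,\qquad c_l=\frac{2^lS_*(4^{l'})}{n_l}.
\end{equation}
We use $n_0$ chains obeying the pair rule, with lengths chosen so that exactly $n_l$ of them contain pair $l$. They take $2\sum n_l\le16\,\Cost$ synapses. Let $b_i^2$ be the sum of $c_l^2$ over the pairs of chain $i$. Then
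\begin{equation}
\sum_ib_i^2=\sum_ln_lc_l^2\le\sum_l4^{l-l'}\frac{s_{l'}}{k_{l'}}\le1+4+16+64=85.
\end{equation}

To chain $i$ we attach $F_i$ further synapses, called followers, where $F_i$ is the smallest odd integer not below $\Cost b_i^2$. There are at most $85\,\Cost+2n_0\le89\,\Cost$ followers, and so at most $105\,\Cost$ synapses in all. The request $\eta$ fed to chain $i$ is the majority of the pattern entries of its followers. The entries addressed to the chain itself are ignored. After the chain has been updated, each follower is redrawn with mean $\sin(\sum_lc_lx_l/b_i)$.

Let $X$ be the sum of the $F_i$ entries. From $\mean{X^2}=F_i$, $\mean{X^4}\le3F_i^2$ and H\"older's inequality, we get $\mean{|X|}\ge\sqrt{F_i/3}\ge b_i\sqrt{\Cost/3}$. The chain depends on these entries only through $\eta$, and $\mean{X\,|\,\eta}=\eta\mean{|X|}$. Using~(\ref{sine}) and summing over the chains, we find
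\begin{equation}
\mean{\xi(1)\cdot\s(t)}\ge\frac{5}{12}\sqrt{\frac\Cost3}\sum_ln_lc_l2^{-l}p_l(t)
=\frac{5}{12}\sqrt{\frac\Cost3}\sum_lS_*(4^{l'})\,p_l(t)\ge0.
\label{unit}
\end{equation}

For $t\le T$, let $j=\lfloor\log_4t\rfloor$. Every $l\le j+3$ has $S_*(4^{l'})\ge S_*(t)$. By~(\ref{qlow}), $\sum_{l\le j+3}p_l(t)=Q_{2^{j+4}}(t)\ge\frac58$. The signal~(\ref{unit}) is thus at least $0.15\sqrt\Cost\,S_*(t)$.

Finally, we take $\lfloor N/(105\,\Cost)\rfloor\ge N/(210\,\Cost)$ copies of this unit and freeze the remaining synapses. The noise is $\sqrt N$, so that $S(t)\ge\sqrt{N/\Cost}\;S_*(t)/1400$. This proves~(ii).

\subsection{Three regimes}
\label{regimes}

For the power law~(\ref{target}), we have $s_l=T^{2a}4^{(1-2a)l}$.

\begin{itemize}
\item For $a<\frac12$, the oldest memories dominate. The constraint $k_\Lambda\ge s_\Lambda$ and the choice of a constant $k_l$ give $(\Lambda+1)s_\Lambda\le\Cost\le(\Lambda+1)\sum s_l$. Hence $\Cost\asymp T\log T$.
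\item For $a\ge\frac12$, the Cauchy--Schwarz inequality gives $\Cost\ge(\sum\sqrt{s_l})^2$. Equality holds for $k_l\propto\sqrt{s_l}$, which is non-increasing. Hence $\Cost=T(\Lambda+1)^2$ for $a=\frac12$, where all time scales contribute equally, and $\Cost\asymp T^{2a}$ for $a>\frac12$, where the newest memories dominate.
\end{itemize}
This proves~(\ref{res3}), as well as $T_a^\pl\asymp T_a$ for all $a$.

\section{Optimal lifetimes}
\label{optimal}

It remains to prove the lower bounds in~(\ref{res1}), (\ref{res2}) and~(\ref{res4}). Throughout this section $\delta>0$ is fixed while $N\to\infty$, and is sent to zero at the end.

\subsection{Recent patterns}
\label{recent}

Place two networks A and B, with $(1-\delta)N$ and $\delta N$ synapses, on separate connections. Scale their efficacies so that they contribute the fractions $1-\delta$ and $\delta$ of $\mean{|w|^2}$. For plain networks no scaling is needed. The combined curve is
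\begin{equation}
S=\sqrt{1-\delta}\,S_{\rm A}+\sqrt\delta\,S_{\rm B}.
\end{equation}
All our networks have non-negative curves, so that B can take care of recent patterns while A takes care of the others.

Let $a<\frac12$ and $T\asymp N/\log N$. We give B the target $\delta^{-1/2}(T/t)^a$ on the range $t\le\eps T$. As in Section~\ref{regimes}, its cost is $O(\eps^{1-2a}N/\delta)$. By~(ii), a plain network of $\delta N$ synapses meets this target if $\eps$ is small enough, independently of $N$. It is therefore enough to construct networks which perform well for $\eps T\le t\le T$, for each fixed $\eps>0$. The lifetime is only changed by a factor $1-O(\delta)$.

For $a=\frac12$ and $T\asymp N/\log^2N$, the same target restricted to any fixed number of ages has cost $O(T)=o(N)$. Taking for A the network of Section~\ref{power}, we obtain the lower bound in~(\ref{res2}).

\subsection{Arbitrary efficacies}

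Let $a<\frac12$ and $T\asymp N/\log N$, and set
\begin{equation}
r=\bigl\lceil\sqrt{\ln N}\,\bigr\rceil,\qquad M=\bigl\lceil\sqrt{(1+\delta)T/r}\,\bigr\rceil.
\end{equation}
Each connection holds a counter with threshold $M$, written in binary, and its last $r$ tokens $y_1,\dots,y_r$, the newest first. This takes $\lceil\log_22M\rceil+r=(\frac12+o(1))\log_2N$ synapses, so that $n=(2+o(1))N/\log_2N$. The efficacy is $w_i=\sum_jj^{-a}y_j$. In the stationary state the stored tokens are independent unbiased signs, independent of the counter. Hence
\begin{equation}
\mean{w_i^2}=\sum_{j=1}^rj^{-2a}\le\frac{r^{1-2a}}{1-2a}.
\end{equation}

Only the token which ends the run containing $\eta(1)$ contributes to the signal, since the sign of any other token is independent of $\eta(1)$ and of all emission times. By~(\ref{token}),
\begin{equation}
\mean{\eta(1)w_i(t)}=\frac1M\mean{\nu^{-a};1\le\nu\le r}.
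\end{equation}
Here $\nu$ is the number of the times $U,\ U+D_1,\ U+D_1+D_2,\dots$ which do not exceed $t$, and the $D_k$ are run durations, independent of each other and of $U$.

For $\eps T\le t\le T$, the ratio $t/M^2$ tends to infinity and stays below $r/(1+\delta)$. The variable $U/M^2$ has a uniformly exponential tail, by~(\ref{qexact}). The variables $D_k/M^2$ have unit mean and variance below $1$. Chebyshev's inequality then shows that $\nu M^2/t\to1$ in probability, uniformly in this range. Therefore
\begin{equation}
S(t)^2\ge(1-o(1))\,\frac{n(1-2a)}{r^{1-2a}M^2}\left(\frac{M^2}{t}\right)^{2a}
\ge\frac{2(1-2a)-o(1)}{1+\delta}\,\frac{N}{T\log_2N}\left(\frac Tt\right)^{2a}.
\end{equation}
Together with Section~\ref{recent}, this completes the proof of~(\ref{res1}).

\subsection{Plain networks}

Section~\ref{plainbound} suggests that the slow part of each synapse should have magnitude $m_*$, and that all the remaining entropy should be used for counting. We achieve this by storing tokens in the mean strengths of blocks of synapses, and the counter in the arrangement of strong and weak synapses within the blocks. The idea is that of superposition coding~\cite{cover}.

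Let $T\asymp N/\log N$, and set
\begin{equation}
d=\left\lceil\sqrt{\frac{(1+\delta)\ln N}{2\phi(m_*)}}\,\right\rceil,\qquad
M=\bigl\lceil\sqrt{(1+\delta)T}\,\bigr\rceil.
\end{equation}
Choose $m=m_*+O(1/d)$ such that $(1+m)d/2$ is an integer. We set aside $\lceil\log_2d\rceil$ synapses, and divide the others into $(1-o(1))N/d^2$ groups, freezing any remainder. Each group consists of $d$ blocks of $d$ synapses.

\subsubsection{Dynamics}

The state of a group consists of a counter $z$ with threshold $M$, a pointer $p$ to one of the blocks, and a sign $y_b$ for each block $b$. A pattern is processed in $d$ substeps. In substep $j$, the counter receives the entry addressed to synapse $j$ of block $p$. Whenever a token is emitted, it overwrites $y_p$, and the pointer moves cyclically to the next block.

No entry is read twice, and the choice of an entry depends only on earlier ones. The inputs to the counter are thus independent and unbiased. The law under which $z$ has distribution $\pi$, while $p$ and the $y_b$ are uniform and all are independent, is stationary.

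\subsubsection{Encoding}

Consider the $d\times d$ arrays of signs in which every row has mean $m$. Their number is
\begin{equation}
\binom{d}{(1+m)d/2}^{d}={\rm e}^{d^2(\phi(m_*)-o(1))}=N^{(1+\delta)/2-o(1)}.
\end{equation}
For large $N$ this exceeds the number $(2M-1)d=N^{1/2+o(1)}$ of values of $(z,p)$. We can therefore assign a distinct array $\alpha(z,p)$ to each value.

After every pattern, a shift $h$ modulo $d$ is drawn uniformly and written in the synapses that were set aside. It is common to all groups. Synapse $j$ of block $b$ is then given the strength
\begin{equation}
\s_{b,j}=y_b\,\alpha_{b,j+h}(z,p).
\end{equation}
The sign of the total strength of block $b$ reveals $y_b$. Knowing $h$, one then recovers $\alpha$, and hence $z$ and $p$. We have thus defined a Markovian rule on the $N$ synapses alone. Averaging over $h$ replaces $\s_{b,j}$ by $my_b$.

\subsubsection{Signal}

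Entries of the first pattern which are not read contribute nothing to the signal. The entry read in substep $j$ is correlated with the sign of its block only through the token which ends its run. That token is written in the same block, and stays there until $d$ more tokens have been emitted. By~(\ref{token}), the signal of one group at age $t$ is
\begin{equation}
\frac mM\sum_{j=1}^d\Prob\bigl(U\le dt-j+1<U+D_1+\dots+D_d\bigr)\ge0.
\end{equation}
For $\eps T\le t\le T$, the ratio $(dt-j+1)/M^2$ tends to infinity and stays below $d/(1+\delta)$. By~(\ref{qexact}) and Chebyshev's inequality, each probability tends to $1$ uniformly. Adding up the groups and dividing by the noise $\sqrt N$, we get
\begin{equation}
S(t)^2=(1+o(1))\,\frac{Nm_*^2}{d^2M^2}=\frac{\kappa+o(1)}{(1+\delta)^2}\,\frac{N}{T\log_2N}.
\end{equation}
Together with Section~\ref{recent}, this completes the proof of~(\ref{res4}).

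\section{Discussion}
\label{disc}

Interactions between binary synapses can indeed replace internal states, as proposed in~\cite{lm}. They can do so for individual patterns, with any power-law exponent, and without a critical point. The two laws of~\cite{lm}, $1/t$ and $1/\sqrt t$, allow at best of order $\sqrt N$ and $N/\log^2N$ patterns to be retained, and plain networks attain both orders. Over all forgetting curves, the longest lifetime of a plain network is asymptotically $\kappa N/\log_2N$.

The derivation of~(\ref{rule}) used only the entropy of the state. It therefore also applies to synapses with internal states, interacting or not, provided that all their bits are counted in $N$. In particular, no finite-precision version of the model of~\cite{benna}, and no other model with a $1/\sqrt t$ curve, can exceed the bound in~(\ref{res2}). The pair rule comes within a factor of about three of that bound, using identical nearest-neighbour interactions and equal weights.

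The logarithm in the sum rule arises because a single vector of efficacies must serve patterns of all ages. A reader who is told the age of an item could use a shift register, and recall $N$ past bits exactly. An overlap with $w$ makes no use of such information.

Several limitations should be kept in mind. The results concern dense, unbiased and uncorrelated patterns, and the signal-to-noise criterion rather than attractor retrieval. The rules of Sections~\ref{curves} and~\ref{optimal} were designed to show that the bounds are tight, and are not offered as biological mechanisms. We have not found the sharp constant in $T_a$ for $a\ge\frac12$, nor that in $T_a^\pl$ for $a>0$.

The pair rule is simple enough to be compared with observations of connections made of several contacts. It predicts that potentiating a pair of strong contacts weakens one of them and passes the potentiation to a neighbouring pair. It also predicts that the rates of change of successive pairs fall by a factor of four, even though all contacts follow the same rule.

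\end{document}
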